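\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assn}{Assumption}
\newtheorem{assnA}{Assumption}
\renewcommand{\theassnA}{\Alph{assnA}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\tm}{\theta_{\max}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Large deviations for the largest eigenvalue of sub-Gaussian\\ sample covariance matrices with weights of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
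\maketitle

\begin{abstract}
We prove a large deviation principle for the largest eigenvalue of $M^{-1}Z^T\Gamma Z$, where $\Gamma$ is diagonal with entries of either sign and $Z$ has i.i.d.\ sub-Gaussian entries. The only further condition on the entry law is that its log-Laplace transform, divided by $t^2$, converges at $\pm\infty$. This holds for all bounded laws, and it is not needed if the law is sharp sub-Gaussian or if $\Gamma\le0$. In particular, we obtain the large deviations of the smallest eigenvalue of every sub-Gaussian Wishart matrix. The rate function is the height of a barrier in an explicit free energy, and in general it depends on the entry law.

We also show that the tail condition cannot be removed: for some sub-Gaussian law, the largest eigenvalue of the Wishart matrix satisfies no large deviation principle at speed $N$.
\end{abstract}

\noindent\emph{Keywords and phrases:} Large deviations, sample covariance matrices, sub-Gaussian entries, localization

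\tableofcontents

\section{Introduction}

\subsection{Our results.}
Let $Z\in\R^{M\times N}$ have i.i.d.\ entries with a centered law $\mu$ of variance one. Write $z_1,\dots,z_M$ for its rows, and let $\Gamma=\mathrm{diag}(d_1,\dots,d_M)$ be deterministic. We study the largest eigenvalue of
\begin{equation}\label{eq:model}
H_N=\frac1M Z^T\Gamma Z=\frac1M\sum_{i=1}^M d_iz_iz_i^T
\end{equation}
when $M/N\to\alpha\in(0,\infty)$. Husson and McKenna \cite{HM} proved a large deviation principle (LDP) for $\lm(H_N)$ at speed $N$ in two situations: when $\mu$ is Gaussian, and when $\mu$ is sharp sub-Gaussian and $\Gamma$ is asymptotically nonnegative. In both, the rate function is the Gaussian one. They expected a different rate function for non-Gaussian entries and negative $d_i$ \cite[Remark 2.17]{HM}.

The natural question is whether an LDP holds for every sub-Gaussian $\mu$ and all signs of the $d_i$. Theorem \ref{thm:main} shows that it does, on the whole real line, provided the tails of $\mu$ do not oscillate. Theorem \ref{thm:counter} shows that the statement without this proviso is false. We also compare the rate function with the Gaussian one (Theorem \ref{thm:compare}). They agree near a regular edge of the spectrum, and for positive $\Gamma$ they agree everywhere exactly when $\mu$ is sharp sub-Gaussian.

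As in \cite{HM}, we do not allow $\Gamma$ to have outliers above its limiting spectrum.

\subsection{Previous results on large deviations for random matrices.}
The Gaussian rate function was computed in the physics literature, by Majumdar and Vergassola \cite{MV} for $\Gamma=\mathrm{Id}$ and by Maillard \cite{Mai} in general. Guionnet and Husson \cite{GH} introduced tilting by spherical integrals and used it to treat sharp sub-Gaussian Wigner and Wishart matrices. The method has since reached variance profiles \cite{DGH} and polynomials in Gaussian matrices \cite{GHR}.

Beyond the sharp class, the known results concern Wigner matrices. Augeri, Guionnet and Husson \cite{AGH} found non-universal rates. Cook, Ducatez and Guionnet \cite{CDG} proved a full LDP under further conditions on the log-Laplace transform of $\mu$, including a bounded second derivative. They remark that their methods could be extended to sample covariance matrices, but do not carry this out. We owe several ideas to \cite{CDG}: restricting the tilting integral according to the large coordinates of the eigenvector, the resulting inf-sup form of the rate, and separating scales by pigeonholing. Our lower bound is a relative of their intermediate value and Markov chain arguments.

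Two features of our proof differ from theirs. We keep track of large coordinates on both sides of $Z$, and all intermediate scales are then absorbed into an infimum over finite vectors. Also, our lower bound never locates the largest eigenvalue under a tilted law, nor shows that it concentrates. This matters for negative $d_i$, where the tilts are not mixtures of product tilts of the entries.

\subsection{Previous results on generalized sample covariance matrices.}
The global law for \eqref{eq:model} goes back to \cite{MP,SB}, and fluctuations at a regular edge are universal for positive $\Gamma$ \cite{KY}. Non-universal large deviations of both extreme eigenvalues of $M^{-1}Z^TZ$ were found by Fey, van der Hofstad and Klok \cite{FHK} for fixed $N$. They also treat certain regimes with $N=o(M)$; see also \cite{UY}. For $N$ proportional to $M$, we know of no earlier LDP for the smallest eigenvalue with non-Gaussian entries, or for the largest one outside the sharp class.

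\subsection{Organization.}
Section \ref{sec:results} defines the rate function and states the results. Section \ref{sec:proof} proves the LDP, Section \ref{sec:compare} makes the comparison with the Gaussian case, and Section \ref{sec:counter} constructs the counterexample. Section \ref{sec:complex} treats complex entries.

\subsection{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_3$ for the $\ell^3$ norm, $\|\cdot\|$ for the operator norm, and $\hat\mu_A$ for the empirical spectral measure of $A$. The bounded-Lipschitz distance is $d_{\rm BL}$. A compactly supported measure $\nu$ has right endpoint $r(\nu)$ and Stieltjes transform $G_\nu(z)=\int(z-t)^{-1}\nu(dt)$. The variables $X,X_1,X_2,\dots$ have law $\mu$, the variable $g$ is standard Gaussian, and all are independent. For a finitely supported real sequence $q$ we put $\xi_q=\sum_jq_jX_j$. Numbered references to \cite{HM} are to its arXiv version of February 2023.

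\section{Results}\label{sec:results}

\subsection{Set-up.}
Throughout, $\mu$ is centered, has variance one, and is \emph{sub-Gaussian}:
\[
\Lambda(t):=\log\E e^{tX}\quad\text{satisfies}\quad \kappa:=\sup_{t\ne0}\frac{2\Lambda(t)}{t^2}<\infty .
\]
Always $\kappa\ge1$, and $\mu$ is called \emph{sharp sub-Gaussian} if $\kappa=1$. Put
\[
\kappa_\pm=\limsup_{t\to\pm\infty}\frac{2\Lambda(t)}{t^2},\qquad \Lambda_\infty(t)=\tfrac12\kappa_\pm t^2\quad\text{for }\pm t\ge0 .
\]

\begin{defn}
The law $\mu$ has \emph{regular tails} if both upper limits $\kappa_\pm$ are limits.
\end{defn}

Bounded laws and finite mixtures of Gaussians have regular tails. The following assumption is in force throughout.

\begin{assn}\label{a:1}
We have $M/N\to\alpha\in(0,\infty)$ and $\sup_N\|\Gamma\|<\infty$. The measures $\hat\mu_\Gamma$ converge weakly to a probability measure $\rho$, and $\max_id_i\to r(\rho)$.
\end{assn}

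\subsection{The Dyson equation and the limit of the empirical measure.}
Let $\tm=\alpha/r(\rho)$ if $r(\rho)>0$, and $\tm=+\infty$ otherwise. For $0<a<\tm$, set
\[
F_0(a)=-\frac\alpha2\int\log\Big(1-\frac{at}\alpha\Big)\rho(dt),\qquad H_\rho(a)=\frac1a+2F_0'(a).
\]
We use the following known fact (\cite{SB}; see \cite[Theorem 2.3]{HM}). The measures $\hat\mu_{H_N}$ converge weakly in probability to a compactly supported measure $\sigma$, which does not depend on $\mu$, and
\begin{equation}\label{eq:dyson}
0<G_\sigma(x)<\tm,\qquad H_\rho(G_\sigma(x))=x\qquad\text{for }x>r(\sigma).
\end{equation}
For such $x$ we abbreviate $G=G_\sigma(x)$ and write $U(x)=\int\log(x-t)\,\sigma(dt)$.

\subsection{The free energy.}
For $a>0$ and finitely supported $q,p$, define
\begin{align*}
\Psi_q(s)&=\log\E e^{s\xi_q^2/2},\\
F(a,q)&=\alpha\int\log\E\exp\Big(\frac t{2\alpha}(\sqrt a\,g+\xi_q)^2\Big)\rho(dt),\\
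S(a,p)&=\inf_{s>0}\Big\{\frac a{2s}+\frac12\log s+\Psi_p(s)\Big\},\\
\A_x(a,q,p)&=\frac x2(a+|q|^2)+\frac{\tm}2|p|^2-F(a,q)-S(a,p)-\sum_{i,j}\Lambda_\infty(p_iq_j).
\end{align*}
Here $\Psi$ and $F$ may equal $+\infty$, and $\infty\cdot0=0$. Informally, $e^{-N\A_x}$ is the expectation of a piece of the integral $\int e^{-\frac N2\ip{v,(x-H_N)v}}dv$. On this piece the large coordinates of $v$ are $q$, the others have squared norm $a$, and the large coordinates of $Zv$ are proportional to $p$.

Our theorem holds under any one of three assumptions.

\begin{assnA}\label{a:A} $r(\rho)>0$ and $\mu$ has regular tails.\end{assnA}
\begin{assnA}\label{a:B} $\mu$ is sharp sub-Gaussian.\end{assnA}
\begin{assnA}\label{a:C} $r(\rho)\le0$.\end{assnA}

Under Assumption \ref{a:A}, let $\mathcal R$ be the set of pairs $(w,b)$ of finitely supported real sequences with $|w|\le1$. Under Assumption \ref{a:B} or \ref{a:C}, keep only the pairs with $b=0$. If both \ref{a:A} and \ref{a:B} hold, either choice may be used.

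\begin{defn}
For $x>r(\sigma)$, $\theta\ge0$ and $(w,b)\in\mathcal R$, let
\begin{gather*}
\Delta_x(\theta;w,b)=\A_x\big(G+\theta(1-|w|^2),\sqrt\theta\,w,\sqrt\theta\,b\big)-\A_x(G,0,0),\\
I_\Theta(x)=\inf_{(w,b)\in\mathcal R}\ \sup_{0\le\theta\le\Theta}\Delta_x(\theta;w,b),\qquad I(x)=\lim_{\Theta\uparrow\infty}I_\Theta(x).
\end{gather*}
Set $I(r(\sigma))=0$, and $I(x)=+\infty$ for $x<r(\sigma)$.
\end{defn}

Thus $I(x)$ is the lowest barrier that one must cross to leave the point $(G,0,0)$. For $w=b=0$,
\begin{equation}\label{eq:gauss}
\Delta_x(\theta;0,0)=\frac12\int_G^{G+\theta}(x-H_\rho(u))\,du\quad\text{if }G+\theta\le\tm,
\end{equation}
and $\Delta_x(\theta;0,0)=-\infty$ otherwise. The supremum $I_\sigma(x):=\sup_{\theta\ge0}\Delta_x(\theta;0,0)$ is the Gaussian rate function of \cite{HM}; see Lemma 3.3 and Remark 3.4 there.

\subsection{Main result in the real setting.}

\begin{thm}\label{thm:main}
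\textbf{(Main theorem, real version)} Suppose that Assumption \ref{a:1} and one of Assumptions \ref{a:A}, \ref{a:B}, \ref{a:C} hold. Then $\lm(H_N)$ satisfies an LDP at speed $N$ with the good rate function $I$. This function is nondecreasing on $[r(\sigma),\infty)$ and vanishes only at $r(\sigma)$.
\end{thm}

In particular, the LDP holds for every $\rho$ as soon as $\mu$ has regular tails. Both cases of the main theorem of \cite{HM} fall under Assumption \ref{a:B}. Taking $\Gamma=-\mathrm{Id}$ gives the LDP for the smallest eigenvalue of $M^{-1}Z^TZ$, for every sub-Gaussian $\mu$.

\begin{thm}\label{thm:counter}
\textbf{(The tail condition cannot be dropped)} There is a symmetric sub-Gaussian law $\mu$ of variance one such that, for $M=N$ and $\Gamma=\mathrm{Id}$, the sequence $\lm(H_N)$ satisfies no LDP at speed $N$.
\end{thm}

\begin{thm}\label{thm:compare}
\textbf{(Comparison with the Gaussian rate)} In the setting of Theorem \ref{thm:main}, the following hold.
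\begin{enumerate}
\item[(i)] $I\le I_\sigma$ on $(r(\sigma),\infty)$. Equality holds if $\mu$ is Gaussian, or if $\kappa=1$ and $\rho$ is supported in $[0,\infty)$.
\item[(ii)] If $\lim_{x\downarrow r(\sigma)}G_\sigma(x)<\tm$, then $I=I_\sigma$ on a right neighborhood of $r(\sigma)$.
\item[(iii)] If $r(\rho)>0$, then $I(x)/x\to\tm/(2\kappa)$ as $x\to\infty$. Hence, if $\rho\neq\delta_0$ is supported in $[0,\infty)$, then $I=I_\sigma$ if and only if $\mu$ is sharp sub-Gaussian.
\item[(iv)] If $r(\rho)\le0$ and $r(\sigma)<0$, then
\[
I(0)=-\alpha\,\rho((-\infty,0))\log\pi_\mu,\qquad \pi_\mu:=\max\Big\{\mu(\{0\}),\ \sum_t\mu(\{t\})^2\Big\}.
\]
\end{enumerate}
\end{thm}

For Rademacher entries, $\Gamma=-\mathrm{Id}$ and $\alpha>1$, part (iv) gives $I(0)=\alpha\log2$, whereas $I_\sigma(0)=\infty$. So the event that two columns agree, pointed out in \cite[Remark 2.17]{HM}, gives the exact exponent.

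\subsection{Main result in the complex setting.}\label{sub:complex}
Let $\mu$ be a law on $\C$ with $\E X=\E X^2=0$ and $\E|X|^2=1$, and let $H_N=M^{-1}Z^*\Gamma Z$. Take $g$ to be standard complex Gaussian, allow complex sequences, and put
\begin{gather*}
\Lambda(t)=\tfrac12\log\E e^{2\Re(tX)},\qquad \Psi_q(s)=\tfrac12\log\E e^{s|\xi_q|^2},\\
F(a,q)=\frac\alpha2\int\log\E e^{\frac t\alpha|\sqrt a g+\xi_q|^2}\rho(dt).
\end{gather*}
We assume that $\kappa=\sup_{t\neq0}2\Lambda(t)/|t|^2$ is finite. Regular tails now means that $s^{-2}\Lambda(st)$ converges, as $s\to+\infty$, to a function $\Lambda_\infty(t)$ that is differentiable on $\C\cong\R^2$. This again holds for bounded laws. The other definitions are unchanged.

\begin{thm}\label{thm:complex}
\textbf{(Main theorem, complex version)} Under Assumption \ref{a:1} and one of Assumptions \ref{a:A}, \ref{a:B}, \ref{a:C}, the sequence $\lm(H_N)$ satisfies an LDP at speed $N$ with the good rate function $2I$.
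\end{thm}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Outline of the proof.}
Write $H=H_N$ and $c_i=Nd_i/M$, so that $\frac N2\ip{v,Hv}=\frac12\sum_ic_i\ip{z_i,v}^2$. The proof has four ingredients.

\begin{lem}\label{lem:conc}
\textbf{(Concentration)} There is a sequence $\eps_N\to0$ such that the events
\[
\Omega_L=\{\|Z\|\le L\sqrt N,\ d_{\rm BL}(\hat\mu_H,\sigma)\le\eps_N\}
\]
satisfy $\lim_{L\to\infty}\limsup_N\frac1N\log\P(\Omega_L^c)=-\infty$.
\end{lem}

\begin{lem}\label{lem:stable}
\textbf{(Local stability)} For each $a_1\in(0,\tm)$ there are $c,\eps_0>0$, not depending on $x$, such that
\[
\Delta_x(\theta;w,b)\ge\Delta_x(\theta;0,0)+c\,\theta(|w|^2+|b|^2)
\]
whenever $G+\theta\le a_1$ and $\theta(|w|^2+|b|^2)\le\eps_0$. Moreover, $I(x)>0$ for all $x>r(\sigma)$.
\end{lem}

\begin{prop}\label{prop:ub}
\textbf{(Weak LDP upper bound)} For $x>r(\sigma)$,
\[
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\log\P(|\lm(H)-x|\le\delta)\le-I(x).
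\]
\end{prop}

\begin{prop}\label{prop:lb}
\textbf{(Weak LDP lower bound)} For $r(\sigma)<x_0<x$ and $\delta>0$,
\[
\liminf_{N\to\infty}\frac1N\log\P(|\lm(H)-x_0|\le\delta)\ge-I(x).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:conc} gives exponential tightness, and shows that $\{\lm\le x\}$ is superexponentially unlikely for $x<r(\sigma)$. Together with Proposition \ref{prop:ub}, the positivity of $I$, and compactness, this yields
\begin{equation}\label{eq:lln}
\lm(H)\to r(\sigma)\quad\text{in probability}.
\end{equation}
Proposition \ref{prop:lb} is not used in this step. Letting $x_0\uparrow x$ in Proposition \ref{prop:lb}, we see that the upper and lower small-ball exponents equal $-I(x)$ at every $x\in\R$. The LDP with a good rate function follows from \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. Comparing Proposition \ref{prop:lb} with Proposition \ref{prop:ub} at $x_0$ gives $I(x_0)\le I(x)$.
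\end{proof}

\begin{rem}
Regularity of the tails is used only in Proposition \ref{prop:lb}, and only when $b\ne0$. So for an arbitrary sub-Gaussian law with $r(\rho)>0$, the upper bound holds with the infimum over all $(w,b)$, and the lower bound holds with the infimum over all $(w,0)$.
\end{rem}

\subsection{Concentration of measure.}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
For large $L$ we have $\P(\|Z\|>L\sqrt N)\le2e^{-cL^2N}$ \cite[Theorem 4.4.5]{Ver}. To control $\hat\mu_H$, fix $\eta>2\sup_{i,N}|c_i|$. Let $R=(\mathrm i\eta-H)^{-1}$, and let $R_i$ be the same resolvent with the $i$th row of $Z$ removed. By the Sherman--Morrison formula,
\[
D_i:=\tr R-\tr R_i=\frac{c_iA_i}{1-c_iB_i},\qquad A_i=\frac{z_i^TR_i^2z_i}N,\quad B_i=\frac{z_i^TR_iz_i}N .
\]
Since $|A_i|\le|\Im B_i|/\eta$, we have $|D_i|\le1/\eta$. Let $\bar A_i,\bar B_i$ be the averages of $A_i,B_i$ over $z_i$, and put $\bar D_i=c_i\bar A_i/(1-c_i\bar B_i)$. Then $|c_i\bar B_i|\le1/2$, and
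\[
(1-c_i\bar B_i)(D_i-\bar D_i)=c_i(A_i-\bar A_i)+c_iD_i(B_i-\bar B_i).
\]
Given the other rows, $A_i$ and $B_i$ have variance $O(1/N)$. So the martingale differences of $\tr R$, obtained by revealing the rows in turn, are bounded by $2/\eta$ and have conditional variance $O(1/N)$. It follows that for every real $s$, the expectation $\E\exp(s\Re(\tr R-\E\tr R))$ is bounded uniformly in $N$. The same holds for the imaginary part.

As $s$ is arbitrary and $N^{-1}\E\tr R\to G_\sigma(\mathrm i\eta)$, any fixed deviation of $G_{\hat\mu_H}(\mathrm i\eta)$ from $G_\sigma(\mathrm i\eta)$ is superexponentially unlikely. Convergence of Stieltjes transforms at all large rational $\eta$ implies weak convergence. Hence every weak neighborhood of $\sigma$ contains a set defined by finitely many such conditions. A diagonal argument produces $\eps_N$.
\end{proof}

\subsection{Estimates on the free energy.}
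By Jensen's inequality, Taylor's formula and convexity,
\begin{equation}\label{eq:Lambda}
0\le\Lambda(t)\le\min\{\kappa t^2/2,\ t^2/2+C|t|^3\},\qquad|\Lambda'(t)|\le\Lambda(2t)/|t|\le2\kappa|t| .
\end{equation}
The identity $e^{sy^2/2}=\E e^{\sqrt s gy}$ for $s>0$ gives $e^{\Psi_p(s)}=\E\exp\sum_i\Lambda(\sqrt s\,gp_i)$. Therefore
\begin{equation}\label{eq:S}
S(a,p)=\inf_{\zeta>0}\Big\{\frac{\zeta a}2+\log\int_\R e^{\sum_i\Lambda(p_it)-\zeta t^2/2}\frac{dt}{\sqrt{2\pi}}\Big\}.
\end{equation}
Taking $\zeta=1/a$ and $\zeta=1/a+\kappa|p|^2$, we obtain
\begin{equation}\label{eq:Sbounds}
\tfrac12\log(ea)=S(a,0)\le S(a,p)\le S(a,0)+\min\{\Psi_p(a),\ \kappa a|p|^2/2\}.
\end{equation}
The function $S(\cdot,p)$ is concave. So by \eqref{eq:Sbounds} it is locally Lipschitz on $(0,\infty)$, uniformly for bounded $|p|$. Integrating out $g$ in the definition of $F$ gives
\begin{equation}\label{eq:F}
F(a,q)=F_0(a)+\alpha\int\Psi_q\Big(\frac t{\alpha-at}\Big)\rho(dt)\qquad(a<\tm).
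\end{equation}
Finally,
\begin{equation}\label{eq:base}
\A_x(G_\sigma(x),0,0)=\tfrac12U(x)\qquad(x>r(\sigma)).
\end{equation}
Indeed, by \eqref{eq:dyson} both sides have derivative $G_\sigma(x)/2$, and their difference tends to zero as $x\to\infty$.

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Put $q=\sqrt\theta w$, $p=\sqrt\theta b$ and $a=G+\theta-|q|^2$. The variables $\xi_q/|q|$ are uniformly sub-Gaussian, so $\Psi_q(s)=s|q|^2/2+O(|q|^4)$ for bounded $s$ and small $|q|$. By \eqref{eq:F} and the convexity of $F_0$,
\[
F(a,q)\le F_0(a)+F_0'(a)|q|^2+C|q|^4\le F_0(G+\theta)+C|q|^4 .
\]
By \eqref{eq:Sbounds}, $S(a,p)\le S(G+\theta,0)-|q|^2/(2a_1)+a_1|p|^2/2+C|p|^4$. Hence
\[
\Delta_x(\theta;w,b)-\Delta_x(\theta;0,0)\ge\frac{|q|^2}{2a_1}+\frac{\tm-a_1}2|p|^2-C(|q|^2+|p|^2)^2,
\]
which proves the first claim.

For the second, fix $a_1\in(G,\tm)$. By \eqref{eq:dyson}, $H_\rho$ is strictly decreasing near $G$. So by \eqref{eq:gauss} there is $0<\eta\le\min(\eps_0,a_1-G)$ such that $\Delta_x(\cdot\,;0,0)$ is strictly increasing on $[0,\eta]$. Take $\theta=\eta/(1+|b|^2)$. Either $\theta\ge\eta/2$ or $\theta|b|^2\ge\eta/2$, and so $I(x)\ge\min\{\Delta_x(\eta/2;0,0),c\eta/2\}>0$.
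\end{proof}

For a set $J$ of columns, $dv$ will denote the measure $\prod_{j\notin J}\sqrt{N/2\pi}\,dv_j$ on $\R^{J^c}$. With this normalization, $\int e^{-\frac N2\ip{v,Av}}dv=(\det A)^{-1/2}$ for positive definite $A$ on $\R^{J^c}$.

\subsection{Proof of the weak LDP upper bound.}\label{sub:ub}
Fix $x>r(\sigma)$, $\Theta\ge1$ and $L$. Constants $C,C_1,\dots$ may depend on these and on the model, but not on $\eps$ or $N$. Terms $o(1)$ tend to zero as $N\to\infty$ with $\eps$ fixed, uniformly in all other choices. We show that, for small $\eps>0$,
\begin{equation}\label{eq:ubgoal}
\P(|\lm(H)-x|\le\eps,\ \Omega_L)\le\exp\big(-N(I_\Theta(x)-C\eps-o(1))\big).
\end{equation}
Proposition \ref{prop:ub} follows by letting $\eps\to0$, then $L\to\infty$, and then $\Theta\to\infty$.

\medskip\noindent\emph{Step 1: Describing the eigenvector.}
Choose $D_\eps$ such that $\Lambda(t)\le\Lambda_\infty(t)+\eps t^2+D_\eps$ for all $t$. For each set $J$ of columns, fix an $\eps$-net of the unit ball of $\R^J$ with at most $(3/\eps)^{|J|}$ points. Let $m=\lceil\eps^{-2}\rceil$, and choose $1=K_0<K_1<\dots<K_m$ with
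\[
D_\eps K_k^2\le\eps^3K_{k+1}^2 .
\]
We take $K_1\ge\eps^{-1/2}$ so large that there are at most $e^{\eps N}$ pairs $(J,w)$ with $|J|\le N/K_1^2$ and $w$ in the net.

Suppose that the event in \eqref{eq:ubgoal} occurs, and let $\psi$ be a unit top eigenvector. For some $k<m$, the coordinates with $K_k<\sqrt N|\psi_j|\le K_{k+1}$ have total squared mass at most $\eps^2$. Put
\[
K=K_k,\qquad J=\{j:\sqrt N|\psi_j|>K_{k+1}\},\qquad\text{so that }|J|\le N/K_{k+1}^2\le\eps N.
\]
Let $w$ be a net point within $\eps$ of the restriction of $\psi$ to $J$. Let $\psi'$ be the restriction of $\psi$ to $\{j:\sqrt N|\psi_j|\le K\}$, and put $u=w+\psi'$. Then $|u-\psi|\le2\eps$, so
\begin{equation}\label{eq:approx}
|(x-H)u|\le C\eps,\qquad\big||\psi'|^2-(1-|w|^2)\big|\le C\eps,\qquad\|\psi'\|_3^3\le K/\sqrt N .
\end{equation}

Under Assumption \ref{a:A}, put
\[
T=\{i:|\ip{z_i,u}|>\eps\sqrt N/K\},\qquad Y=(\sqrt\Theta+1)\eps\sqrt N/K .
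\]
For $i\in T$, let $b_i$ be $\ip{z_i,u}/(\tm\sqrt N)$ rounded to a multiple of $1/N$. Since $|Zu|\le C\sqrt N$, we have $|b|\le C$ and $|T|\le CK^2/\eps^2$. In particular,
\begin{equation}\label{eq:corner}
D_\eps|T||J|\le C\eps N .
\end{equation}
Under Assumption \ref{a:B} or \ref{a:C}, put $T=\emptyset$, $b=0$ and $Y=\infty$ instead.

The data $(k,J,w,T,b)$ take at most $e^{\eps N+o(N)}$ values. It therefore suffices to prove \eqref{eq:ubgoal} on the event $\mathcal E$ that they take one given value.

\medskip\noindent\emph{Step 2: A restricted integral.}
Choose a deterministic $\theta\in[0,\Theta]$ with $\Delta_x(\theta;w,b)\ge I_\Theta(x)-\eps$. Put $a=G+\theta(1-|w|^2)$, $q=\sqrt\theta w$ and $p=\sqrt\theta b$. Since $I_\Theta(x)\ge0$, we have $F(a,q)\le C$. With $C_1$ and $C_2\ge1$ to be chosen, let
\[
\mathcal D=\big\{v=q+v':\ v'\in\R^{J^c},\ \big||v'|^2-a\big|\le C_1\eps,\ \|v'\|_3^3\le C_1K/\sqrt N\big\}.
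\]
Writing $y_i=\ip{z_i,v}$, define $\mathcal Z=\int_{\mathcal D}W(v)\,dv$, where
\[
W(v)=e^{-Nx|v|^2/2}\prod_{i\in T}e^{\sqrt Np_iy_i-N\tm p_i^2/2}\prod_{i\notin T}e^{(c_i-C_2\eps)y_i^2/2}\,\mathbf 1_{\{|y_i|\le Y\}} .
\]
We will prove that
\begin{align}
\mathcal Z&\ge\exp\big(-N(\tfrac12U(x)+C\eps+o(1))\big)\quad\text{on }\mathcal E,\label{eq:quenched}\\
\E\mathcal Z&\le\exp\big(-N(\A_x(a,q,p)-C\eps-o(1))\big).\label{eq:annealed}
\end{align}
By \eqref{eq:base} and Markov's inequality, these imply \eqref{eq:ubgoal}.

\medskip\noindent\emph{Step 3: Proof of \eqref{eq:quenched}.}
Fix $Z\in\mathcal E$. Let $\varphi(t)=\max\{x-t,(x-r(\sigma))/2\}$, and let $A$ be the compression of $\varphi(H)$ to $\R^{J^c}$. Its spectrum lies in $[1/C,C]$. By interlacing and the definition of $\Omega_L$,
\[
N^{-1}\log\det A=U(x)+O(\eps)+o(1),\qquad N^{-1}\tr A^{-1}=G+O(\eps)+o(1).
\]
Let $\phi\in\R^{J^c}$ be a centered Gaussian vector with covariance $(NA)^{-1}$, and put $v=\sqrt\theta u+\phi$. The variables $|\phi|^2$ and $\ip{\psi',\phi}$ have variance $O(1/N)$. Each $\ip{z_i,\phi}$ has variance $O(1)$, and $\E\|\phi\|_3^3=O(N^{-1/2})$. So by \eqref{eq:approx}, if $C_1$ is large, then with probability at least $1/2$,
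\[
v\in\mathcal D\qquad\text{and}\qquad\max_i|\ip{z_i,\phi}|\le N^{1/4}.
\]

For such $\phi$, all the indicators in $W(v)$ equal one. For $i\in T$ we have $y_i-\tm\sqrt Np_i=O(N^{1/4})$ and $c_i\le1/\tm+o(1)$, whence
\[
\sqrt Np_iy_i-\frac{N\tm p_i^2}2=\frac{y_i^2-(y_i-\tm\sqrt Np_i)^2}{2\tm}\ge\frac{c_iy_i^2}2-o(N).
\]
Using $\sum_iy_i^2\le CN$, then \eqref{eq:approx} and $x-H\le\varphi(H)$, we get
\[
\log W(v)\ge-\tfrac N2\ip{v,(x-H)v}-C\eps N-o(N)\ge-\tfrac N2\ip{\phi,A\phi}-C\eps N-o(N).
\]
Integrating over these $\phi$ gives $\mathcal Z\ge\frac12(\det A)^{-1/2}e^{-C\eps N-o(N)}$, which is \eqref{eq:quenched}.

\medskip\noindent\emph{Step 4: Proof of \eqref{eq:annealed}.}
Fix $v\in\mathcal D$, and let $f(c)=\log\E\exp(\frac c2(\sqrt a g+\xi_q)^2)$. This function is convex and nondecreasing, and $f(c)\ge-C|c|$. We claim that, if $C_2$ is large, then for $i\notin T$ and $c=c_i-C_2\eps$,
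\begin{equation}\label{eq:row}
\log\E\big[e^{cy_i^2/2}\mathbf 1_{\{|y_i|\le Y\}}\big]\le f(c_i-\eps)+C\eps+o(1).
\end{equation}

Suppose first that $c\le0$. Under Assumption \ref{a:C}, this is the only case for large $N$. We drop the indicator. The function $e^{cy^2/2}$ has three bounded derivatives. By Lindeberg's method, replacing the entries $Z_{ij}$, $j\notin J$, by Gaussians changes its expectation by $O(\|v'\|_3^3)=o(1)$. Changing the variance $|v'|^2$ to $a$ then costs $O(\eps)$. Since $-C\le f(c)\le f(c_i-\eps)$, we obtain \eqref{eq:row}.

Suppose next that $c>0$, and let $\tau=\sqrt c\,g$. For $|y|\le Y$,
\[
\E\big[e^{\tau y}\mathbf 1_{\{|\tau|\le(c+1)Y\}}\big]=e^{cy^2/2}\,\P(|\tau+cy|\le(c+1)Y)\ge(1-o(1))e^{cy^2/2}.
\]
For $|\tau|\le(c+1)Y$, we have
\[
\sum_{j\notin J}\Lambda(\tau v_j)\le\frac{\tau^2}2(a+C_3\eps),
\]
where $C_3$ does not depend on $C_2$. Under Assumption \ref{a:B} this follows from $\kappa=1$. Under Assumption \ref{a:A} it follows from \eqref{eq:Lambda} and $|\tau|\,\|v'\|_3^3\le C\eps$. So the expectation in \eqref{eq:row} is at most
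\[
(1+o(1))\,\E\exp\Big(\sum_j\Lambda(\tau q_j)+\frac{\tau^2}2(a+C_3\eps)\Big)=(1+o(1))\sqrt{c'/c}\;e^{f(c')},\qquad c'=\frac c{1-C_3\eps c}.
\]
For large $C_2$ we have $c'\le c_i-\eps$, and \eqref{eq:row} follows.

We now sum \eqref{eq:row} over the rows. Recall that $\alpha\int f(t/\alpha)\rho(dt)=F(a,q)\le C$, and that $\rho$ charges every neighborhood of $r(\rho)$. Hence $f(r(\rho)/\alpha-\eps/4)$ is bounded in terms of $\eps$ alone. By convexity, $f$ is bounded and Lipschitz on $[-C,r(\rho)/\alpha-\eps/2]$, with constants that depend on $\eps$ but not on $N$ or the data. Assumption \ref{a:1} therefore gives
\[
\sum_{i\notin T}f(c_i-\eps)\le NF(a,q)+o(N).
\]

For the rows in $T$, put $t_j=\sqrt Nv_j$. By \eqref{eq:corner},
\[
\log\E\prod_{i\in T}e^{\sqrt Np_iy_i}=\sum_{i\in T}\sum_j\Lambda(\sqrt Np_iv_j)\le N\sum_{i,j}\Lambda_\infty(p_iq_j)+C\eps N+\sum_{j\notin J}\sum_i\Lambda(p_it_j).
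\]
It remains to integrate the exponential of the last sum over $\mathcal D$. Let $n=|J^c|$ and $a'=N(a+C_1\eps)/n$. For every $\zeta>0$ we have $\mathbf 1_{\mathcal D}\le\exp(\frac\zeta2\sum_{j\notin J}(a'-t_j^2))$. By \eqref{eq:S}, the integral is thus at most $e^{nS(a',p)}\le e^{N(S(a,p)+C\eps)}$. Since $|v|^2=a+|q|^2+O(\eps)$ on $\mathcal D$, collecting these bounds proves \eqref{eq:annealed}. \qed

\subsection{Proof of the weak LDP lower bound.}\label{sub:lb}
We build a chain of matrices that starts from a typical one and ends with $\lm>x_0$, and whose steps are so small that $\lm$ cannot jump over $x_0$. We then bound the density of every matrix in the chain.

We may assume that $I(x)<\infty$ and that $x_1:=x_0+2\delta<x$. Fix $\eps\in(0,1/2)$.

\medskip\noindent\emph{Step 1: A path.}
Given $\Theta$ and $(w,b)\in\mathcal R$, define
\[
\gamma_s=(a_s,q_s,p_s)=\begin{cases}(sG,0,0),&0\le s\le1,\\ \big(G+\theta(1-|w|^2),\sqrt\theta w,\sqrt\theta b\big),\quad\theta=(s-1)\Theta,&1\le s\le2.\end{cases}
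\]
Define $\lambda_s\ge x$ by $G_\sigma(\lambda_s)=sG$ for $0<s\le1$, and by $\lambda_s=x$ for $s\ge1$. Note that $\A_{x_1}(\gamma_2)=\A_x(\gamma_2)-\frac12(x-x_1)(G+\Theta)$ and that $I_\Theta\le I$. So by \eqref{eq:base} we can choose a large $\Theta$, and then $(w,b)$, such that
\begin{equation}\label{eq:path}
\A_{\lambda_s}(\gamma_s)-\tfrac12U(\lambda_s)\le I(x)+\eps\quad(0<s\le2),\qquad\A_{x_1}(\gamma_2)-\tfrac12U(x_1)\le-2 .
\end{equation}

\medskip\noindent\emph{Step 2: Truncation.}
For $R\ge2$, let $h_c(y)=\frac c2y^2$ if $c\le0$, and $h_c(y)=\frac c2\min(y^2,R^2)$ if $c>0$. Put
\begin{align*}
F_R(a,q)&=\alpha\int\log\E e^{h_{t/\alpha}(\sqrt ag+\xi_q)}\rho(dt),\\
\mathcal S_R(p)&=\min_{\zeta\in\R}\Big\{\frac\zeta2+\log\int_{-R}^Re^{\sum_i\Lambda(p_it)-\zeta t^2/2}\frac{dt}{\sqrt{2\pi}}\Big\}.
\end{align*}
The function being minimized is strictly convex and coercive. Its minimizer $\zeta(p)$ is therefore unique and continuous in $p$, and
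\[
\nu_p(dt)=\exp\Big(\sum_i\Lambda(p_it)-\frac{\zeta(p)}2(t^2-1)-\mathcal S_R(p)\Big)\mathbf 1_{\{|t|\le R\}}\frac{dt}{\sqrt{2\pi}}
\]
is a probability measure with second moment one.

As $R\uparrow\infty$, we have $F_R\uparrow F$ by monotone convergence. We also have $\mathcal S_R(p)\uparrow S(1,p)$. Indeed, the sublevel sets in $\zeta$ at height $\lim_R\mathcal S_R(p)$ are nonempty, compact and nested. A common point must be positive, and it is then admissible in \eqref{eq:S}.

By scaling, $S(a,p)=\frac12\log a+S(1,\sqrt ap)$. Define $\A^R$ as $\A$, with $F$ replaced by $F_R$ and $S$ replaced by $S_R(a,p)=\frac12\log a+\mathcal S_R(\sqrt ap)$. Then $\A^R$ is continuous and decreases to $\A$. For large $R$,
\begin{equation}\label{eq:pathR}
\A^R_{\lambda_s}(\gamma_s)-\tfrac12U(\lambda_s)\le I(x)+2\eps\quad(0<s\le2),\qquad\A^R_{x_1}(\gamma_2)-\tfrac12U(x_1)\le-1 .
\end{equation}
On $[1,2]$ this follows from \eqref{eq:path} by compactness. On $(0,1]$ we have $\A^R-\A=(F-F_R)(sG,0)+\frac12-\mathcal S_R(0)$, which tends to zero uniformly by Dini's theorem. We now fix $R$.

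\medskip\noindent\emph{Step 3: The chain.}
Let $J$ be a fixed finite set of columns carrying $w$. Let $T$ be a set of rows carrying $b$, namely those with the largest $d_i$, with $T=\emptyset$ if $b=0$. By Assumption \ref{a:1}, $c_i\to1/\tm$ for $i\in T$.

Let $\omega=(\omega_j)_{j\notin J}$ be i.i.d.\ uniform on $[0,1]$, and let $t_j(s)$ be the $\omega_j$-quantile of $\nu_{\sqrt{a_s}p_s}$. Put
\[
v(s)=q_s+\sqrt{a_s/N}\,(t_j(s))_{j\notin J}.
\]
The densities of these measures are positive and jointly continuous on $[-R,R]$. Hence $s\mapsto v(s)$ is bounded and uniformly continuous, uniformly in $N$ and $\omega$.

Given $\omega$, let $Q_s$ be the law under which the rows are independent, with densities relative to $\mu^{\otimes N}$ proportional to
\[
e^{\sqrt Np_{s,i}\ip{z_i,v(s)}}\quad(i\in T),\qquad\qquad e^{h_{c_i}(\ip{z_i,v(s)})}\quad(i\notin T).
\]
Thus $Q_0=\P$. For $i\notin T$ the normalizing constant is bounded below by Jensen's inequality, so the density is at most $C$. For $i\in T$ the entries are independent, with exponential tilts $\tau_{ij}=\sqrt Np_{s,i}v_j(s)$ satisfying $\sum\tau_{ij}^2\le CN$. Here and below, constants do not depend on $N$ or on the integer $n$ that we now introduce.

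Let $s_k=k/n$ for $0\le k\le2n$. Given $\omega$, take independent samples $Z^{(k)}\sim Q_{s_k}$. The $k$th \emph{leg} of the chain passes from $Z^{(k-1)}$ to $Z^{(k)}$ by replacing the entries one at a time, row after row. Write $\mathbf P$ for the law of the whole construction. We claim that, for large $L$ and then large $n$, the following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] Every matrix of the chain lies in $\Omega_L$.
\item[(b)] Every matrix on the $k$th leg has $|\ip{z_i,v(s_k)}|\le N^{1/4}$ for all $i\notin T$.
\item[(c)] $|\sum_{j\notin J}(t_j(s_k)^2-1)|\le N^{3/4}$ for all $k$.
\item[(d)] Each step of the chain changes $\lm$ by at most $\delta$.
\end{enumerate}

Given $\omega$, each matrix of the chain has independent rows, and each row outside $T$ has density at most $C$. This includes a partly replaced row, which is made from two independent rows of bounded density. An entry with tilt $\tau$ has a density whose second moment is at most $e^{\Lambda(2\tau)}$. So the density of the whole matrix has $L^2(\P)$ norm at most $e^{CN}$. Now (a) follows from Cauchy--Schwarz, Lemma \ref{lem:conc} and a union bound over the $2nMN+1$ matrices, with $L$ independent of $n$. The sub-Gaussian tail bound gives (b), and Chebyshev's inequality gives (c).

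For (d), note that on (a), changing one entry by $\Delta$ changes $H$ by at most $CL|\Delta|/\sqrt N$ in norm. The entries outside $T\times J$ are uniformly sub-Gaussian, so with high probability they are all at most $N^{1/4}$. Let $(i,j)\in T\times J$, so that Assumption \ref{a:A} holds, and write $\beta_k=p_{s_k,i}\,q_{s_k,j}$. For real $u$,
\[
N^{-1}\log\E e^{\sqrt NuZ^{(k)}_{ij}}\longrightarrow\Lambda_\infty(\beta_k+u)-\Lambda_\infty(\beta_k).
\]
Since $\Lambda_\infty$ is $C^1$, Chernoff's bound gives $Z^{(k)}_{ij}/\sqrt N\to\Lambda_\infty'(\beta_k)$ in probability. Consecutive values of $\Lambda_\infty'(\beta_k)$ are uniformly close for large $n$, which proves (d).

\medskip\noindent\emph{Step 4: The density bound.}
Let $\widetilde Z$ be the matrix at a given position on the $k$th leg, and let $\mathcal G$ be the event that (a)--(c) hold. We claim that, if $n$ is large, then for each fixed $\lambda\ge x_1$ and every Borel set $E\subset\{\lm\le x_0+\delta\}$,
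\begin{equation}\label{eq:density}
\mathbf P(\widetilde Z\in E,\ \mathcal G)\le\P(E)\exp\Big(N\big[\A^R_\lambda(\gamma_{s_k})-\tfrac12U(\lambda)+\eps+o(1)\big]\Big).
\end{equation}

We first compare the conditional density of $\widetilde Z$, given $\omega$, with that of $Q_{s_k}$ on $\mathcal G$. Let $\varpi_n\to0$ bound the increments of $v(s)$ and $p_s$ between consecutive $s_k$. There are three kinds of rows to consider.
\begin{itemize}
\item For rows outside $T$ that are not yet replaced, use $|h_c(y)-h_c(y')|\le C|y-y'|(|y|+|y'|)$. The exponents differ in total by at most $CL^2\varpi_nN$. The logarithm of each normalizing constant changes by at most $C\varpi_n$.
\item A partly replaced row outside $T$ has density at most $C$. By (b), its density under $Q_{s_k}$ is at least $e^{-C\sqrt N}$.
\item In the rows of $T$, the two sets of tilts differ by at most $C\varpi_n\sqrt N$ in $\ell^2$. By \eqref{eq:Lambda}, the log-densities differ by at most $CL\varpi_nN$.
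\end{itemize}
So for large $n$, the ratio of the two densities is at most $e^{\eps N+o(N)}$.

Now write $(a,q,p)=\gamma_{s_k}$, $v=v(s_k)$, $t_j=t_j(s_k)$ and $\Sigma=\sum_{j\notin J}\sum_i\Lambda(\sqrt ap_it_j)$. The law $Q_{s_k}$ depends on $\omega$ only through $v$. We have $h_c(y)\le cy^2/2$, and $\sqrt Np_iy\le c_iy^2/2+Np_i^2/(2c_i)$ for $i\in T$. Hence the unnormalized log-density of $Q_{s_k}$ is at most
\[
\tfrac N2\ip{v,Hv}+\tfrac N2\tm|p|^2+o(N).
\]
The functions $e^{h_c}$ are uniformly bounded and Lipschitz, and $|v_j|\le C/\sqrt N$ off $J$. So by the central limit theorem, uniformly on (c), the logarithm of the normalizing constant of $Q_{s_k}$ is
\[
NF_R(a,q)+N\sum_{i,j}\Lambda_\infty(p_iq_j)+\Sigma+o(N).
\]
On (c), the density of $v-q$ with respect to $dv$ is $\exp(\Sigma-NS_R(a,p)+o(N))$, and $|v|^2=a+|q|^2+o(1)$. The terms $\Sigma$ cancel in the product of the two densities, leaving
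\[
\mathbf P(\widetilde Z\in E,\ \mathcal G)\le e^{N(\A^R_\lambda(a,q,p)+\eps+o(1))}\ \E\Big[\mathbf 1_{E\cap\Omega_L}\int_{q+\R^{J^c}}e^{-\frac N2\ip{v,(\lambda-H)v}}dv\Big].
\]
On $E$ we have $\lambda-H\ge\delta$. By completing the square, the inner integral is at most $(\det A)^{-1/2}$, where $A$ is the compression of $\lambda-H$ to $\R^{J^c}$. On $E\cap\Omega_L$, interlacing gives $\det A=e^{NU(\lambda)+o(N)}$. This proves \eqref{eq:density}.

\medskip\noindent\emph{Step 5: Conclusion.}
By \eqref{eq:lln}, the first matrix of the chain has $\lm<x_0$ with probability $1-o(1)$. By \eqref{eq:density} with $\lambda=x_1$, and by \eqref{eq:pathR}, the last matrix has $\lm>x_0+\delta$ with probability $1-o(1)$. So by (d), with probability $1-o(1)$ the event $\mathcal G$ holds and some matrix on some leg lies in $E=\{|\lm-x_0|\le\delta\}$.

Consequently, some deterministic position, on the $k$th leg say, satisfies $\mathbf P(\widetilde Z\in E,\mathcal G)\ge1/(4nMN)$. Applying \eqref{eq:density} with $\lambda=\lambda_{s_k}$, and then \eqref{eq:pathR}, gives
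\[
\P(E)\ge\exp\big(-N(I(x)+3\eps+o(1))\big).
\]
Since $\eps$ is arbitrary, Proposition \ref{prop:lb} follows. \qed

\section{Comparison with the Gaussian rate function}\label{sec:compare}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
(i) The choice $w=b=0$ gives $I\le I_\sigma$. In both equality cases $\kappa=1$, so we may take $b=0$. In both we have $F(a,q)\le F(a+|q|^2,0)$; in the second case this comes from $e^{cy^2/2}=\E e^{\sqrt cgy}$. Also $S(a,0)\le S(a+|q|^2,0)$. Hence $\Delta_x(\theta;w,0)\ge\Delta_x(\theta;0,0)$.

\smallskip
(ii) Let $G_*=\lim_{x\downarrow r(\sigma)}G_\sigma(x)$. The function $H_\rho$ strictly decreases on $(0,G_*)$ and strictly increases on $(G_*,\tm)$; see \cite[Lemma 2.6]{HM} and its proof. So for $x$ near $r(\sigma)$, the function \eqref{eq:gauss} increases up to its maximizer $\theta_x$. Both $\theta_x$ and $I_\sigma(x)$ tend to zero as $x\downarrow r(\sigma)$.

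Apply Lemma \ref{lem:stable} with some $a_1\in(G_*,\tm)$. If $\theta_x(|w|^2+|b|^2)\le\eps_0$, then $\Delta_x(\theta_x;w,b)\ge I_\sigma(x)$. Otherwise some $\theta<\theta_x$ has $\theta(|w|^2+|b|^2)=\eps_0$. Then $\Delta_x(\theta;w,b)\ge c\eps_0$, which exceeds $I_\sigma(x)$ for $x$ near $r(\sigma)$.

\smallskip
(iii) Fix $\theta<\tm/\kappa$. For large $x$, the quantity $\kappa(G+\theta)$ stays bounded away from $\tm$, so $F(a,q)\le C$ for every $w$. By \eqref{eq:Sbounds}, the terms involving $p$ contribute at least $\frac12|p|^2(\tm-\kappa(G+\theta))\ge0$. Since $G\sim1/x$, we get $I(x)\ge x\theta/2-O(\log x)$.

For the converse, take $b=0$ and $w_n=n^{-1/2}(1,\dots,1)\in\R^n$. By \eqref{eq:F}, the bound $\Psi_{w_n}(s)\ge s/2$, and \eqref{eq:dyson},
\[
\Delta_x(\theta;w_n,0)=\frac{x\theta}2-\alpha\int\Psi_{w_n}\Big(\frac{\theta t}{\alpha-Gt}\Big)\rho(dt)\le\frac\theta{2G}.
\]
For $s>1/\kappa$, we have $e^{\Psi_{w_n}(s)}=\sqrt{n/2\pi s}\int e^{n(\Lambda(t)-t^2/2s)}dt\to\infty$ as $n\to\infty$. So for any $\theta_1>(\tm-G)/\kappa$, we have $\Delta_x(\theta;w_n,0)\to-\infty$ uniformly on $[\theta_1,\Theta]$. Hence $I(x)\le(\tm-G)/(2\kappa G)$, which gives the limit. The last assertion follows from (i) and the Gaussian case of this limit.

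\smallskip
(iv) At $x=0$, with $a=G+\theta(1-|w|^2)$, formula \eqref{eq:F} gives
\[
\Delta_0(\theta;w,0)=\Delta_0(a-G;0,0)-\alpha\int\Psi_w\Big(\frac{\theta t}{\alpha-at}\Big)\rho(dt).
\]
The function $uH_\rho(u)$ is strictly decreasing and vanishes at $G$. So the first term is nonnegative and tends to infinity with $a$. The second term, with its sign, is also nonnegative. Since $e^{\Psi_w}\ge\P(\xi_w=0)$, the choices $w=(1)$ and $w=(1,-1)/\sqrt2$ give the upper bound on $I(0)$.

For the lower bound, suppose that $I(0)<\infty$, and choose $w_n$ with $\Delta_0(n;w_n,0)\le I(0)+1/n$. The corresponding values of $a$ are bounded, so $|w_n|\to1$. Order the entries of each $w_n$ by decreasing modulus, and pass to a subsequence converging coordinatewise to some $w\in\ell^2$. Then $\xi_{w_n}$ converges in law to $\xi=\xi_w+\sqrt{1-|w|^2}\,g$.

We claim that $\P(\xi=0)\le\pi_\mu$. This is clear if $|w|<1$ or if $w$ has a single nonzero entry. Otherwise, condition on all but two of the $X_j$ with $w_j\neq0$, and use Cauchy--Schwarz. Consequently $\limsup_n\Psi_{w_n}(s_n)\le\log\pi_\mu$ whenever $s_n\to-\infty$, and Fatou's lemma finishes the proof.
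\end{proof}

\section{Irregular tails}\label{sec:counter}

We prove Theorem \ref{thm:counter}. The idea is that a single entry of size $\sqrt N$ lets an atypical row and an atypical column reinforce each other. We construct a law for which such entries are available along one sequence of dimensions and unavailable along another.

Take $M=N$ and $\Gamma=\mathrm{Id}$. Then $\tm=1$ and $r(\sigma)=4$, and $x=1/(G(1-G))$ with $G<1/2$. With $(a,q,p)$ as in the definition of $\Delta_x$, formula \eqref{eq:F} gives
\begin{equation}\label{eq:wishart}
\begin{split}
\Delta_x(\theta;w,b)={}&\Delta_x(a-G;0,0)+\frac x2|q|^2-\Psi_q\Big(\frac1{1-a}\Big)\\
&+\frac{|p|^2}2-[S(a,p)-S(a,0)]-\sum_{i,j}\Lambda_\infty(p_iq_j)\qquad(a<1).
\end{split}
\end{equation}

Let $\mathcal N_s$ be the centered Gaussian law of variance $s$. For small $\eps>0$ and a symmetric Borel set $B\supset[-1/\eps,1/\eps]$, put
\[
\mu_B=m_B\,\mathcal N_{1/\eps}|_B+\eps^2\,\mathcal N_{4/\eps}|_B+m_B'\,\delta_0,
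\]
where $m_B$ and $m_B'$ are chosen so that $\mu_B$ has mass one and variance one. In this section, $o(1)$ refers to $\eps\to0$ with $x>4$ fixed, and is uniform in $B$. We have $m_B=\eps(1-4\eps+o(\eps))\le\eps$ and $\E X^4=(3+o(1))/\eps$. By symmetry,
\[
e^{\Lambda(t)}\le e^{\bar\Lambda(t)}:=1+\eps\big(e^{t^2/2\eps}-1\big)+\eps^2\big(e^{2t^2/\eps}-1\big).
\]
In particular, $\mu_B$ is sub-Gaussian. If $B$ or its complement is bounded, then $\mu_B$ has regular tails, and we write $I^B$ for its rate function.

\begin{lem}\label{lem:gap}
If $B$ is bounded, then
\[
I^B(x)\ge\eps\Big(\frac1{8G}+1-\frac2{\sqrt3}-o(1)\Big).
\]
If $\R\setminus B$ is bounded, then
\[
I^B(x)\le\eps\Big(\frac{(1/G-1)^2}{3+8(1-G)/G}+o(1)\Big).
\]
\end{lem}

\begin{proof}
Let $B$ be bounded, so that $\Lambda_\infty=0$. The function $u\mapsto\bar\Lambda(\sqrt u)$ is convex and vanishes at zero, so it is superadditive. Put $\phi(z)=(1-z)^{-1/2}-1$ and fix $z_0<1/4$. If $s>0$ and $z=s|q|^2/\eps\le z_0$, then
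\[
\Psi_q(s)\le\log\E e^{\bar\Lambda(\sqrt s|q|g)}\le\eps\phi(z)+\eps^2\phi(4z)=\eps(\phi(z)+o(1)).
\]
Given $(w,b)$, set $z_1=|q|^2/(\eps(1-a))$ and $z_2=a|p|^2/\eps$. Increase $\theta$ from zero until $a-G=\eps^{1/3}$ or $\max(z_1,z_2)=z_0$, whichever comes first. This happens at some $\theta\le1$, because $\theta=a-G+|q|^2$. At that time, \eqref{eq:wishart}, \eqref{eq:gauss} and \eqref{eq:Sbounds} give
\[
\Delta_x(\theta;w,b)\ge c(a-G)^2+\eps\big(\chi(z_1)+\chi(z_2)-o(1)\big),\qquad\chi(z):=\frac z{2G}-\phi(z),
\]
with $c=c(x)>0$. The function $\chi$ is nonnegative on $[0,1/4]$. So in either case the right side is at least $\eps(\chi(z_0)-o(1))$. Letting $z_0\uparrow1/4$ proves the first claim.

Now let $\R\setminus B$ be bounded, so that $\Lambda_\infty(t)=2t^2/\eps$. Take the one-term sequences $w=1$ and $b=(G(1-G))^{-1/2}$, and write $\theta=\eps(1-G)z$. Then $a=G$ and $p^2=\eps z/G$, and
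\[
\Delta_x(\theta;w,b)=\eps\Big(\frac zG-\frac{2(1-G)}Gz^2\Big)-\log\E e^{\eps zX^2/2}-[S(G,p)-S(G,0)].
\]
For $z\ge1$ this is nonpositive. For $z\le1$, we bound the last two terms. Jensen's inequality in \eqref{eq:S}, with respect to $\mathcal N_G$, gives $S(G,p)-S(G,0)\ge\E\Lambda(\sqrt{\eps z}\,g)$. Using $e^u\ge1+u+u^2/2$ for $u\ge0$, and $\Lambda(t)\ge\log(1+t^2/2+t^4\E X^4/24)$, we find that both $\log\E e^{\eps zX^2/2}$ and $\E\Lambda(\sqrt{\eps z}\,g)$ are at least $\eps(z/2+3z^2/8-o(1))$. Hence
\[
\Delta_x(\theta;w,b)\le\eps\Big[\Big(\frac1G-1\Big)z-\Big(\frac34+\frac{2(1-G)}G\Big)z^2+o(1)\Big].
\]
Maximizing over $z$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
At $x=9/2$ we have $G=1/3$. The two constants in Lemma \ref{lem:gap} are then $11/8-2/\sqrt3>0.220$ and $4/19<0.211$. By continuity, we can fix $x_1<x_2<x_3$ near $9/2$, and then a small $\eps$, with the following properties: $I^B(x_1)>0.218\eps$ whenever $B$ is bounded, and $I^B(x_3)<0.212\eps$ whenever $\R\setminus B$ is bounded. By Theorem \ref{thm:main}, for $N$ large depending on $B$, we have respectively
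\begin{equation}\label{eq:two}
\P_{\mu_B}(\lm\ge x_1)\le e^{-0.218\eps N},\qquad\P_{\mu_B}(\lm\ge x_2)\ge e^{-0.212\eps N}.
\end{equation}

Start from $B_1=[-1/\eps,1/\eps]$ and $R_0=1/\eps$. Given $B_k$, choose $N_k\ge k$ for which the relevant bound in \eqref{eq:two} holds for $\mu_{B_k}$. Then choose $R_k>R_{k-1}+1$ so large that $\|\mu_B-\mu_{B_k}\|_{\rm TV}\le N_k^{-2}e^{-N_k}$ for every $B$ that agrees with $B_k$ on $[-R_k,R_k]$. Let $B_{k+1}$ agree with $B_k$ on this interval. Outside it, let $B_{k+1}$ contain every point if $B_k$ is bounded, and no point otherwise.

Let $B$ be the pointwise limit of the $B_k$, and put $\mu=\mu_B$. In dimension $N_k$, the laws of $Z$ under $\mu$ and $\mu_{B_k}$ differ by at most $e^{-N_k}$ in total variation. Therefore
\[
\liminf_N\frac1N\log\P_\mu(\lm>x_1)\le-0.218\eps<-0.212\eps\le\limsup_N\frac1N\log\P_\mu(\lm\ge x_2).
\]
The closed set $[x_2,\infty)$ is contained in the open set $(x_1,\infty)$. So any LDP would force the leftmost quantity to be at least the rightmost one, a contradiction.
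\end{proof}

\section{The complex case}\label{sec:complex}

The definitions of Section \ref{sub:complex} are normalized so that \eqref{eq:Lambda}, \eqref{eq:Sbounds}, \eqref{eq:F} and \eqref{eq:base} keep their form. The cubic bound in \eqref{eq:Lambda} uses $\E X^2=0$. Theorem \ref{thm:complex} is proved by the argument of Section \ref{sec:proof}, with the following substitutions.
\begin{itemize}
\item Transposes become adjoints, squares become squared moduli, and $\ip{z_i,v}$ stands for $(Zv)_i$. The proofs of Lemmas \ref{lem:conc} and \ref{lem:stable} are otherwise unchanged.
\item We take $dv=\prod_{j\notin J}\frac N\pi d^2v_j$, so that $\int e^{-N\ip{v,Av}}dv=(\det A)^{-1}$. We use $e^{c|y|^2}=\E e^{2\Re(\sqrt cgy)}$. Formula \eqref{eq:S} becomes
\[
2S(a,p)=\inf_{\zeta>0}\Big\{\zeta a+\log\int_\C e^{2\sum_i\Lambda(p_it)-\zeta|t|^2}\frac{d^2t}\pi\Big\}.
\]
\item All exponents in $W$ and $Q_s$ are doubled, and $p_iy_i$ becomes $\Re(p_iy_i)$. Accordingly, $b_i$ approximates the conjugate of $(Zu)_i/(\tm\sqrt N)$. The exponents in \eqref{eq:quenched}, \eqref{eq:annealed} and \eqref{eq:density} are then doubled as well.
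\item In Section \ref{sub:ub}, the nets have at most $(3/\eps)^{2|J|}$ points, and $\sqrt{c'/c}$ becomes $c'/c$. Under Assumption \ref{a:A}, the constant $D_\eps$ exists because convex functions that converge pointwise converge locally uniformly. In the Lindeberg step, $\E X^2=0$ ensures that the Gaussian replacement is rotation invariant.
\item In Section \ref{sub:lb}, the measure $\nu_p$ lives on $[-R,R]^2$. We sample it from two uniform variables, using the quantile of the real part and then the conditional quantile of the imaginary part. This is again uniformly continuous in $s$. In the proof of (d), $\Lambda_\infty'$ is replaced by the gradient, which is continuous because $\Lambda_\infty$ is convex and differentiable.
\end{itemize}

\end{document}
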